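# Collapse statistics of Bose-Einstein condensate arrays: exact delay, decay time and a bound on the single-shot duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the distribution of collapse times in an array of attractive Bose-Einstein condensates (BECs) from the three-dimensional Gross-Pitaevskii equation. The result is exact near the stability boundary in the limit of pancake traps, $\omega_z\gg\omega$, and we prove it up to the singularity without a variational ansatz. When the atom number varies between sites, no BEC collapses before a delay $t_D$, and the survival probability has an exponential tail with time constant $\tau_1$. Both times are explicit functions of the quench depth and are independent of the noise strength. The final stage of a single collapse lasts $\tau_2=O(1/\omega_z)$, whereas $\tau_1\propto1/\omega$. The separation between single-shot and ensemble time scales, recently observed as a factor of three, thus grows at least linearly with the aspect ratio. We also obtain the stability boundary in closed form.

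---

Arrays of independent BECs give access to the statistics of events that can occur only once in each sample. Collapse under attractive interactions [1–3] is a natural example. Using an array of pancake-shaped cesium BECs, Huang *et al.* [4] found that the ensemble stays intact for $t_D=3$ ms after a quench and then decays with a time constant $\tau_1=3.8(9)$ ms, while an individual collapse takes only $\tau_2=1.3(2)$ ms. These three times are fitted parameters of an empirical model, in which the randomness is attributed to thermal or quantum fluctuations.

Several parts of this problem have been studied theoretically. Tunneling and activation rates are known for a BEC behind an energy barrier [5–7]. Thresholds and deterministic collapse times have been obtained from Gaussian trial functions and numerical integration [8–12]. Formal modulation theory gives equations for the width of a nearly critical two-dimensional (2D) wave [13], and rigorous dimension reduction is available for solutions that remain regular [14,15]. To our knowledge, the delay, the ensemble decay and the fast single collapse have not been derived together from the three-dimensional (3D) wave equation. See Ref. [16] for a recent review.

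In this paper, we give such a derivation for pancake traps near the stability boundary. We prove that the radius of the BEC obeys a closed equation which fixes the time of the 3D singularity. We use it to determine the stability boundary and the full distribution of collapse times. Finally, we bound the duration of a single collapse. All proofs are in the Supplementary Material.

We start with $N$ atoms of mass $m$ and scattering length $a<0$ in a harmonic trap with frequencies $(\omega,\omega,\omega_z)$. The BEC is axially symmetric and follows the lossless 3D Gross-Pitaevskii equation (GPE). Its collapse time $T$ is the time at which the kinetic energy diverges.

Let $Q$ be the Townes profile, the positive radial solution of $\Delta Q-Q+Q^3=0$ in the plane. We need three of its integrals [13],

$$g_T=\tfrac12\int Q^2\approx5.85,\qquad m_2=\frac{\int\rho^2Q^2}{\int Q^2}\approx1.19,\qquad m_6=\frac{\int Q^6}{\int Q^2}\approx6.07 .$$

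With $l_z=\sqrt{\hbar/m\omega_z}$, we define a small parameter $\sigma$ and a detuning $\beta$ from the 2D threshold by

$$\sigma=\Big(\frac{s\,\omega}{\omega_z}\Big)^{1/3},\qquad g\equiv\frac{\sqrt{8\pi}\,N|a|}{l_z}=g_T\Big(1-\frac{\sigma^2\beta}{m_2}\Big),\tag{1}$$

where $s=\tfrac12m_2^2m_6\ln(8-4\sqrt3)\approx0.297$. We take $\sigma\to0$ at fixed $\beta$.

In this limit the rms radius $R$ of a BEC prepared near the Townes profile, in units of $L=\sqrt{\sigma\hbar/m\omega}$, obeys

$$\frac1{\omega^2}\frac{d^2R}{dt^2}=-U'(R),\qquad U(R)=\frac12\Big(R^2+\frac{\beta}{R^2}-\frac1{R^4}\Big).\tag{2}$$

The last term comes from virtual excitation of the tight direction, an effect known from repulsive gases [17]. The form of Eq. (2) is the one that modulation theory suggests for a weak quintic attraction [13]. We prove that it also decides the fate of the 3D solution. If $R$ reaches zero at a time $T_*$, the GPE becomes singular at a time $T\to T_*$. If $R$ is confined strictly below the barrier of $U$, the solution stays regular forever.

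The potential has a well only for $\beta>3$. In terms of $\kappa=N|a|/\ell$, where $\ell=\sqrt{\hbar/m\bar\omega}$ and $\bar\omega=(\omega^2\omega_z)^{1/3}$, the stability boundary is therefore

$$\kappa_c\simeq\frac{g_T}{\sqrt{8\pi}}\Big(\frac{\omega}{\omega_z}\Big)^{1/3}\Big[1-\frac{3s^{2/3}}{m_2}\Big(\frac{\omega}{\omega_z}\Big)^{2/3}\Big].\tag{3}$$

The two coefficients are $1.167$ and $1.12$. Table I compares this formula with published numerical solutions of the GPE. The difference falls from 7% to 1% as the trap becomes flatter.

| $\omega_z/\omega$ | 10 | 20 | 50 |
|---|---|---|---|
| Strict 2D limit | 0.542 | 0.430 | 0.317 |
| Eq. (3) | 0.410 | 0.364 | 0.291 |
| Numerical values of Ref. [9] | 0.441 | 0.376 | 0.294 |

*Table I. The critical value $\kappa_c$. Equation (3) has no adjustable parameter.*

We now quench the scattering length of a stationary BEC from $a_i$ to $a_f$. The initial detuning $\beta_i>3$ fixes the initial radius $R_0>1$, and the quench lowers $\beta$ by a depth $D>0$:

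$$\beta_i=R_0^4+\frac{2}{R_0^2},\qquad D=\frac{m_2}{\sigma^2}\Big(\frac{a_f}{a_i}-1\Big).\tag{4}$$

Let $R_*>1$ solve $R_*^2-1/R_*=\sqrt D$. The BEC survives if $R_0>R_*$. If $R_0<R_*$, it collapses at the time

$$\omega T=\int_0^{\pi/2}\frac{\sin^2\vartheta\;d\vartheta}{\sqrt{\cos^2\vartheta\,(R_0^{-6}-\sin^2\vartheta)+DR_0^{-4}\sin^2\vartheta}} .\tag{5}$$

In an array, all sites share the same $D$, but $\beta_i$ varies with the atom number. Equation (1) amplifies relative number fluctuations by $m_2/\sigma^2$, so a vanishingly small spread in $N$ gives a finite spread in $T$. Let $P(\beta_i)$ be the probability density of the detuning among the sites that hold a BEC before the quench. We assume it is continuous. Since $T$ increases strictly with $\beta_i$, Eqs. (4) and (5) have an inverse $\beta_i(t)$. The survival probability is

$$S(t)=1\quad(t\le t_D),\qquad S(t)=\int_{\beta_i(t)}^\infty P(\beta)\,d\beta\quad(t>t_D),\tag{6}$$

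with the delay

$$\omega t_D=\int_0^{\pi/2}\frac{\sin^2\vartheta\;d\vartheta}{\sqrt{\cos^4\vartheta+D\sin^2\vartheta}} .\tag{7}$$

The delay arises because no stationary BEC on this branch starts closer to collapse than $R_0=1$.

The latest collapses come from sites that barely clear the barrier. Their passage time diverges logarithmically, as is familiar from other unstable states [18]. Whenever $P$ is nonzero at $R_0=R_*$, we find at late times

$$S(t)-S(\infty)\propto e^{-t/\tau_1},\qquad\tau_1=\frac{1}{2\omega\sqrt{R_*^3-1}} .\tag{8}$$

A delay and an exponential tail, the two features assumed in Ref. [4], thus follow without tunneling or thermal activation. Neither $t_D$ nor $\tau_1$ depends on $P$. For shallow quenches both scale as $D^{-1/4}$, the exponent found in Ref. [10], and their ratio tends to the universal value $t_D/\tau_1=\Gamma(1/4)^2/(2\sqrt\pi)\approx3.71$.

A single collapse is much faster. We prove that the cloud keeps its Townes shape until its core has shrunk to a fixed multiple of $l_z$. The remaining time $\tau_2$ to the singularity satisfies

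$$\tau_2\le\frac{C}{\omega_z},\qquad\text{so that}\qquad\frac{\tau_1}{\tau_2}\ge\frac{1}{2C\sqrt{R_*^3-1}}\,\frac{\omega_z}{\omega},\tag{9}$$

where $C$ is an absolute constant that we do not evaluate.

Our $\tau_2$ is defined by the radius, whereas that of Ref. [4] is defined by atom loss. To first order in the three-body coefficient $K_3$, the fraction of atoms lost before the final stage is at most of order $K_3N^2/\omega_zl_z^6$. When this number is small, the BEC is essentially intact until the final stage begins. The fraction of sites caught in that stage at a given hold time tends to zero, consistent with the observed two-peak histograms.

These predictions can be tested in the trap of Ref. [4], where $(\omega,\omega_z)=2\pi\times(15,400)$ Hz. One unit of $\beta$ then corresponds to 4% in atom number, comparable to the shot noise of 1,400 atoms. At leading order, a quench of 2.6% has $D=0.63$, $t_D\approx11$ ms and $\tau_1\approx5$ ms. Changing the number spread should change the weight of the tail but not its time constant.

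The quench actually used in Ref. [4], from a nearly ideal gas to $\kappa=0.5$, is too deep for Eqs. (5)–(8), and we do not claim to reproduce the measured times. A virial bound of the type introduced in Ref. [19] still applies to it. An ideal-gas ground state quenched to $g>2\pi$ collapses by $\omega T\le\arcsin\sqrt{2\pi/g}$, which is 12 ms at the nominal parameters. Fluctuations are therefore not needed to trigger that collapse either. The measured boundary $\kappa=0.51(7)$ exceeds the value $0.34$ from Eq. (3). This disagreement with the harmonic-trap GPE was noted in Ref. [16], and we do not resolve it.

In summary, the 3D GPE in a pancake trap yields the stability boundary and the complete collapse-time distribution of a BEC array near threshold. The ensemble evolves at the weak trap frequency, while each collapse ends on the time scale of the tight one. Thermal excitations, quantum depletion and the remnant left after the singularity lie outside this description.

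## References

[1] J. L. Roberts *et al.*, Phys. Rev. Lett. **86**, 4211 (2001).
[2] E. A. Donley *et al.*, Nature **412**, 295 (2001).
[3] C. Eigen *et al.*, Phys. Rev. X **6**, 041058 (2016).
[4] Y. Huang, S. Nagata, J. Jachinowski, J. Hu, and C. Chin, arXiv:2404.14142.
[5] C. A. Sackett, H. T. C. Stoof, and R. G. Hulet, Phys. Rev. Lett. **80**, 2031 (1998).
[6] M. Ueda and A. J. Leggett, Phys. Rev. Lett. **80**, 1576 (1998).
[7] C. Huepe *et al.*, Phys. Rev. Lett. **82**, 1616 (1999).
[8] V. M. Pérez-García *et al.*, Phys. Rev. A **56**, 1424 (1997).
[9] A. Gammal, T. Frederico, and L. Tomio, Phys. Rev. A **64**, 055602 (2001).
[10] H. Saito and M. Ueda, Phys. Rev. A **63**, 043601 (2001).
[11] J. Golde *et al.*, arXiv:1706.07096.
[12] S. J. Morris *et al.*, arXiv:2411.19948.
[13] G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. **60**, 183 (1999); G. Fibich, *The Nonlinear Schrödinger Equation* (Springer, 2015).
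[14] N. Ben Abdallah, F. Méhats, C. Schmeiser, and R. M. Weishäupl, SIAM J. Math. Anal. **37**, 189 (2005).
[15] S. Jin and Y. Hong, arXiv:2107.05185.
[16] H. Tamura and C.-L. Hung, arXiv:2604.13370.
[17] K. Merloti *et al.*, Phys. Rev. A **88**, 061603(R) (2013).
[18] F. Haake, J. W. Haus, and R. Glauber, Phys. Rev. A **23**, 3255 (1981).
[19] L. P. Pitaevskii, Phys. Lett. A **221**, 14 (1996).
[20] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).
[21] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).
[22] T. Ogawa and Y. Tsutsumi, J. Differ. Equ. **92**, 317 (1991); Y. Martel, Nonlinear Anal. **28**, 1903 (1997).

---

# Supplementary Material

### A. Preparation of a BEC near the Townes Threshold

We measure time in $1/\omega$, the planar coordinate $x$ in $L$, and $z$ in $l_z$. We write $\rho=|x|$, and $\nabla,\Delta$ act on $x$ only. After removing the axial zero-point energy, the GPE with $\|\psi\|=1$ reads

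$$i\sigma\partial_t\psi=\big[-\tfrac12\Delta+\sigma^{-2}h+\tfrac12\sigma^2\Omega^2\rho^2-\gamma|\psi|^2\big]\psi,\qquad h=\tfrac s2(-\partial_z^2+z^2-1).\tag{S1}$$

Here $\gamma=\gamma_T(1-\sigma^2\beta/m_2)$ and $\gamma_T=\sqrt{2\pi}\,g_T$. The physical trap has $\Omega=1$. For use in Sec. C we allow $0<\Omega\le1$, and replace $R^2$ by $\Omega^2R^2$ in the first term of $U$. The energy is

$$\mathcal E=\sigma^{-2}\Big[\tfrac12\|\nabla\psi\|^2-\tfrac\gamma2\int|\psi|^4\Big]+E_z+\tfrac12\Omega^2\|\rho\psi\|^2,\qquad E_z=\sigma^{-4}\langle\psi,h\psi\rangle\ge0.\tag{S2}$$

The profile $q_\lambda(x)=\sqrt{m_2}\,Q(\sqrt{m_2}\,x/\lambda)/(\lambda\|Q\|)$ has unit norm and rms radius $\lambda$, and it decays exponentially together with its derivatives. With $\mu=m_2/2\lambda^2$, define

$$L_+=-\tfrac12\Delta+\mu-3g_Tq_\lambda^2,\qquad L_-=-\tfrac12\Delta+\mu-g_Tq_\lambda^2 .$$

Then $L_-q_\lambda=0$ and $\|\nabla q_\lambda\|^2=g_T\int q_\lambda^4=m_2/\lambda^2$. We use two published results.

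1. Initial data in $H^1(\mathbb R^3)$ with finite second moments give a unique maximal solution. It conserves norm and energy, obeys the virial identities, and ceases to exist only if its $H^1$ norm diverges [20].
2. For real radial $\phi$ and some $c>0$, one has $\langle\phi,L_+\phi\rangle\ge c\|\phi\|_{H^1}^2$ if $\phi\perp q_\lambda,\rho^2q_\lambda$, and $\langle\phi,L_-\phi\rangle\ge c\|\phi\|_{H^1}^2$ if $\phi\perp q_\lambda$ [21].

**Axial correction.** Let $e_n(z)$ be the eigenfunctions of $h$, let $\Pi$ project out $e_0$, and set $f=h^{-1}\Pi e_0^3$. The Hermite generating function gives $\langle e_{2k},e_0^3\rangle^2=\binom{2k}{k}16^{-k}/2\pi$, and the odd overlaps vanish. Using $\sum_{k\ge1}\binom{2k}{k}u^k/k=2\ln[2/(1+\sqrt{1-4u})]$, we get $\langle f,hf\rangle=\ln(8-4\sqrt3)/(2\pi s)$. Since $\int q_\lambda^6=m_2^2m_6/(4g_T^2\lambda^4)$, our choice of $s$ gives

$$\gamma_T^2\,\|q_\lambda^3\|^2\,\langle f,hf\rangle=\frac1{2\lambda^4}.\tag{S3}$$

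**Decomposition.** Fix a compact interval $J\subset(0,\infty)$ and a small $\eta>0$. Let $\|w\|_1^2=\|w\|^2+\|\nabla w\|^2+\langle w,hw\rangle$, which controls the $H^1(\mathbb R^3)$ norm. We say that a normalized, axially symmetric $\psi$ lies in the *tube* if

$$\psi=e^{i\theta}(q_\lambda e_0+w),\qquad w=(\phi_1+i\phi_2)e_0+\chi,\qquad\chi=\Pi w,$$

with $\lambda\in J$, $\|w\|_1\le\eta$, and real $\phi_1\perp\rho^2q_\lambda$ and $\phi_2\perp q_\lambda$. At $w=0$ these two conditions have Jacobian $\mathrm{diag}(-\lambda,-1)$ in $(\lambda,\theta)$. They therefore fix $(\lambda,\theta)$ smoothly and locally uniquely for every state near the Townes family. We call $\lambda$ the core radius.

With $\Lambda=1+x\cdot\nabla$, we separate the breathing velocity $p$ and the axial correction:

$$p=-\frac{2\langle\Lambda q_\lambda,\phi_2\rangle}{\sigma\lambda},\qquad\phi_2=\frac{\sigma p}{2\lambda}(\rho^2-\lambda^2)q_\lambda+\xi,\qquad\chi=\sigma^2\gamma_Tq_\lambda^3f+\tilde\chi .$$

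Because $\langle\Lambda q_\lambda,q_\lambda\rangle=0$ and $\langle\Lambda q_\lambda,\rho^2q_\lambda\rangle=-\lambda^2$, we have $\xi\perp q_\lambda,\Lambda q_\lambda$. The remainder $v=(\phi_1+i\xi)e_0+\tilde\chi$ is measured by

$$\|v\|_\sigma^2=\sigma^{-2}\big(\|v\|^2+\|\nabla v\|^2\big)+\sigma^{-4}\langle v,hv\rangle+\Omega^2\|\rho v\|^2 .$$

**Energy estimate.** *Let $|\beta|\le K$ and $\mathcal E\le K$. For small enough $\eta$ and $\sigma$, every state in the tube satisfies*

$$\|w\|_1\le C\sigma,\qquad\langle\chi,h\chi\rangle\le C\sigma^4,\qquad|p|\le C,\tag{S4}$$

$$c\|v\|_\sigma^2-C\sigma\le\mathcal E-\tfrac12p^2-U(\lambda)\le C\|v\|_\sigma^2+C\sigma,\tag{S5}$$

*with positive constants that depend only on $J$ and $K$.*

To prove this, add $\mu(\|\psi\|^2-1)=0$ to $\sigma^2\mathcal E$ and expand in $w$. At $\gamma=\gamma_T$, the term linear in $\phi_1$ vanishes because $L_-q_\lambda=0$. The term linear in $\chi$ is $-2\gamma_T\mathrm{Re}\langle q_\lambda^3hf,\chi\rangle$. By Eq. (S3), it combines with $\sigma^{-2}\langle\chi,h\chi\rangle$ to give $\sigma^{-2}\langle\tilde\chi,h\tilde\chi\rangle-\sigma^2/2\lambda^4$. The shift $\gamma-\gamma_T$ contributes $\sigma^2\beta/2\lambda^2+O(\sigma^2\|w\|_1)$, and orthogonality gives $\|\rho\psi\|^2=\lambda^2+\|\rho w\|^2$. Bounding the higher terms by the Sobolev inequality, we obtain

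$$\begin{aligned}\sigma^2[\mathcal E-U(\lambda)]={}&\langle\phi_1,L_+\phi_1\rangle+\langle\phi_2,L_-\phi_2\rangle+\tfrac12\|\nabla\chi\|^2+\sigma^{-2}\langle\tilde\chi,h\tilde\chi\rangle\\&+\tfrac12\sigma^2\Omega^2\|\rho w\|^2+O\big(\|w\|\,\|\chi\|+\|w\|_1^3+\sigma^2\|w\|_1\big).\end{aligned}\tag{S6}$$

Normalization gives $2\langle q_\lambda,\phi_1\rangle=-\|w\|^2$. Result 2 therefore applies to $\phi_1$ up to an error $O(\|w\|_1^3)$.

Set $\nu^2=\|\phi_1\|_{H^1}^2+\|\phi_2\|_{H^1}^2+\|\nabla\chi\|^2+\sigma^{-2}\langle\tilde\chi,h\tilde\chi\rangle$. Since $h\ge s$ on the range of $\Pi$,

$$\|\chi\|+\langle\chi,h\chi\rangle^{1/2}\le C(\sigma\nu+\sigma^2),\qquad\|w\|_1\le C(\nu+\sigma^2).$$

Equation (S6) then gives $c\nu^2\le C\sigma^2+C(\sigma+\eta)\nu^2$. Hence $\nu\le C\sigma$, which proves Eq. (S4), and the error in Eq. (S6) is $O(\sigma^3)$.

Next, $L_-(\rho^2q_\lambda)=-2\Lambda q_\lambda$ implies $\langle\phi_2,L_-\phi_2\rangle=\sigma^2p^2/2+\langle\xi,L_-\xi\rangle$. Replacing $\nabla\chi$ by $\nabla\tilde\chi$ and $\rho w$ by $\rho v$ changes Eq. (S6) by $O(\sigma^3)$. Result 2 now yields Eq. (S5).

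By Eq. (S4) and result 1, a solution cannot become singular inside the tube, and it can leave the tube only through an endpoint of $J$.

**Initial states.** We call a family of states in the tube *prepared* if $\lambda\to R_0$, $p\to p_0$ and $\|v\|_\sigma\to0$ as $\sigma\to0$. Its energy is bounded by Eq. (S6), so Eq. (S5) gives $\mathcal E\to E\equiv p_0^2/2+U(R_0)$.

The stationary BEC is such a family. For $\Omega=1$, the condition $U'(R)=0$ reads $\beta=R^4+2/R^2$. The right side has its minimum 3 at $R=1$. For $\beta_i>3$, $U$ thus has a strict local minimum at some $R_0>1$.

Take a small interval $J$ around $R_0$ and minimize $\mathcal E$ over the tube. A minimizer exists because the energy space of the trap embeds compactly in $L^2\cap L^4$. The normalized trial state $q_{R_0}e_0+\sigma^2\gamma_Tq_{R_0}^3f$ has energy $U(R_0)+o(1)$. Equation (S5) then forces the minimizer to have $\lambda\to R_0$, $p\to0$ and $\|v\|_\sigma\to0$. It lies in the interior of the tube and hence solves the stationary GPE. This is the initial state used in the main text. It remains prepared after the quench, because the definition does not involve $\beta$.

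### B. Determination of the Radius from the GPE

*Take $\Omega=1$ and prepared initial states. Let $R(t)$ solve Eq. (2) with $R(0)=R_0$ and $\dot R(0)=p_0$, and suppose $R>0$ on $[0,t_1]$. Then the GPE solution exists on $[0,t_1]$ for small $\sigma$, and uniformly on this interval*

$$\lambda\to R,\qquad p\to\dot R,\qquad\|v\|_\sigma\to0,\qquad\|\rho\psi\|\to R.\tag{S7}$$

**Localized second moment.** Choose a smooth $k(r)$ that vanishes on $[0,1]$, is nondecreasing on $[1,2]$, is at least 2 on $[2,3]$, equals 2 beyond, and satisfies $\int_0^3(2-k)\,dr=0$. With $M=\sigma^{-2/3}$, define $W(\rho)$ by $W''=2-k(\rho/M)$ and $W(0)=W'(0)=0$. Then $W=\rho^2$ for $\rho\le M$, $0\le W'\le2\rho$, and $W$ is constant for $\rho\ge3M$.

The bounded functions $k_1=2-W''$ and $k_2=4-\Delta W$ vanish for $\rho\le M$. They obey $0\le k_2\le2k_1$, because $2-W'/\rho$ is the average of $k_1$ over $[0,\rho]$ and is at most 2.

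The virial identities for $Y=\int W|\psi|^2$ are $\dot Y=\sigma^{-1}\int\nabla W\cdot\mathrm{Im}(\bar\psi\nabla\psi)$ and

$$\begin{aligned}\ddot Y={}&4\mathcal E-4E_z-\Omega^2\int(2\rho^2+\rho W')|\psi|^2\\&+\sigma^{-2}\int\Big[-k_1|\nabla\psi|^2+\tfrac\gamma2k_2|\psi|^4-\tfrac14(\Delta^2W)|\psi|^2\Big].\end{aligned}\tag{S8}$$

In the tube, $e^{-i\theta}\psi$ equals $v$ for $\rho\ge M$ up to exponentially small terms. The contributions quadratic in $w$ are $O(M^2\sigma^2)$ in $Y$ and $O(M\sigma)$ in $\dot Y$. The linear contribution to $\dot Y$ is $-4\sigma^{-1}\langle\Lambda q_\lambda,\phi_2\rangle$. Thus

$$Y=\lambda^2+O(\sigma^{2/3}),\qquad\dot Y=2\lambda p+O(\sigma^{1/3}).\tag{S9}$$

By Eq. (S3),

$$E_z=\frac1{2\lambda^4}+\mathcal L+\sigma^{-4}\langle\tilde\chi,h\tilde\chi\rangle,\qquad\mathcal L=2\gamma_T\sigma^{-2}\,\mathrm{Re}\langle q_\lambda^3hf,\tilde\chi\rangle.\tag{S10}$$

The second line of Eq. (S8) is supported in $\rho\ge M$, so it is $O(\|v\|_\sigma^2+\sigma)$. The trap term equals $-4\Omega^2\lambda^2$ with the same error. Therefore

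$$\ddot Y=4\mathcal E-4\Omega^2Y-\frac2{Y^2}-4\mathcal L+O\big(\|v\|_\sigma^2+\sigma^{2/3}\big).\tag{S11}$$

**Averaging the axial motion.** The term $\mathcal L$ is linear in $v$, but its time integral is small. Put $r=\sqrt Y$, which has a bounded derivative, and define

$$F=\langle q_r^3f,\psi\rangle=O(\sigma^2),\qquad G=\langle q_re_0,\psi\rangle=e^{i\theta}+O(\sigma^{2/3}).$$

We differentiate $F$ using Eq. (S1) and move the linear operators onto the test function. Since $f\perp e_0$, the planar kinetic term, the trap term and the $\dot r$ term involve only $\chi$, and are $O(\sigma^2)$. The axial and cubic terms give

$$\begin{aligned}i\sigma\dot F&=e^{i\theta}\big[\sigma^{-2}\langle q_\lambda^3hf,\chi\rangle-\gamma_T\|q_\lambda^3\|^2\langle f,hf\rangle\big]+O(\sigma^{2/3})\\&=e^{i\theta}\sigma^{-2}\langle q_\lambda^3hf,\tilde\chi\rangle+O(\sigma^{2/3}).\end{aligned}$$

Also $\sigma\dot G=O(1)$, because $he_0=0$. It follows that $\mathcal L=2\gamma_T\,\mathrm{Re}\,[i\sigma\,d(F\bar G)/dt]+O(\sigma^{2/3})$. As long as the solution is in the tube,

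$$\Big|\int_0^t\mathcal L\,dt'\Big|\le C\sigma^{2/3}(1+t).\tag{S12}$$

Equations (S9)–(S12) hold uniformly for $0<\Omega\le1$.

**Convergence.** Now set $\Omega=1$, and choose $J$ to contain $R([0,t_1])$ in its interior. By Eq. (2), $y=R^2$ obeys $\ddot y=4E-4y-2/y^2$. Let $d=|Y-y|+|\dot Y-\dot y|$.

The quantity $p^2/2+U(\lambda)$ is a Lipschitz function of $(\lambda^2,2\lambda p)$ on the range allowed by Eq. (S4), and this function equals $E$ at $(y,\dot y)$. Equations (S5) and (S9) therefore give $\|v\|_\sigma^2\le Cd+o(1)$. Integrating Eq. (S11) and using Eq. (S12), we find

$$d(t)\le o(1)+C\int_0^td(t')\,dt' .$$

Gronwall's inequality gives $d\to0$ uniformly. In particular $\lambda$ does not reach an endpoint of $J$ before $t_1$, and Eq. (S7) follows.

### C. Stability, Collapse and the Bound on $\tau_2$

*For prepared initial states and small $\sigma$, the following hold.*

*(i) If $U(R_1)>E$ for some $R_1<R_0$, then $T=\infty$.*

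*(ii) If $R(t)$ reaches zero at a finite time $T_*$, then $T\to T_*$. Moreover, there are an absolute constant $A$ and a number $b_1>0$, depending only on the orbit, such that the core radius reaches every $b\in[A\sigma,b_1]$. The first time $t_b$ at which it does so satisfies*

$$T-t_b\le2b^3.\tag{S13}$$

For (i), take $J=[R_1,R_2]$ with $R_2>R_0$ and $U(R_2)>E$. Equation (S5) gives $U(\lambda)\le E+o(1)$ uniformly in time. The solution cannot reach either endpoint, so it stays in the tube forever.

The proof of (ii) has three steps.

**A virial inequality valid outside the tube.** We adapt the method of Ref. [22]. Let $n(z)=\int_{\rho\ge M}|\psi|^2d^2x$ and $n_e=\int n\,dz$, so that $n_e\le\min(1,Y/M^2)$. Integrating $\partial_\rho(k_2|\psi|^2)$ along a ray and using $k_2^2\le Ck_1$ gives

$$\sup_\rho k_2|\psi|^2\le CM^{-2}n(z)+CM^{-1}n(z)^{1/2}\,\|k_1^{1/2}\nabla\psi\|_{L^2_x}.$$

Integrating along $z$ gives $\sup_zn\le n_e^{1/2}\|\partial_z\psi\|$. The Cauchy-Schwarz and Young inequalities then yield

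$$\frac\gamma2\int k_2|\psi|^4\le\int k_1|\nabla\psi|^2+CM^{-2}n_e\big(1+\|\partial_z\psi\|^2\big).$$

In Eq. (S8) the trap term is nonpositive, and $\int|\Delta^2W||\psi|^2\le CM^{-2}n_e$. Also $\|\partial_z\psi\|^2\le1+2\sigma^4E_z/s$. For small $\sigma$, every axially symmetric solution therefore obeys

$$\ddot Y\le4\mathcal E-3E_z+C\sigma^{2/3}Y.\tag{S14}$$

**Halving the radius.** There are absolute constants $\sigma_0,\varepsilon_0>0$ with the following property. Suppose that $\sigma\le\sigma_0$, $|\beta|\le1$, $\Omega\le1$ and $\mathcal E\le\varepsilon_0$. Suppose also that at $t=0$ the state lies in the tube for $J=[1/4,2]$, with $\lambda=1$ and $p\le-1/2$. Then the solution becomes singular by $t=2$. Before that, and by $t=1$, it reaches $\lambda=1/2$ inside the tube with $p\le-2$.

To see this, let $\varepsilon$ denote any error that vanishes with $\sigma_0$ and $\varepsilon_0$. Equation (S9) gives $|Y(0)-1|\le\varepsilon$ and $\dot Y(0)\le-1+\varepsilon$. Equation (S14) gives $\ddot Y\le\varepsilon$ while $Y\le2$. Hence $\dot Y\le-1+\varepsilon$ for $t\le2$, as long as the solution exists. Since $Y$ cannot become negative, the solution ceases to exist by $t=2$.

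The solution cannot be singular in the tube, and $Y$ decreases. So it first reaches $\lambda=1/2$, at a time below 1. Up to that time define $V=\dot Y+3\int_0^t\mathcal L\,dt'$. Equation (S12) gives $|V-\dot Y|\le\varepsilon$, and Eqs. (S10) and (S14) give $\dot V\le-3/(2Y^2)+\varepsilon$. As $V<0$,

$$\frac{d}{dt}\frac{V^2}{2}\ge\frac{|\dot Y|}{Y^2}=\frac{d}{dt}\frac1Y .$$

At $\lambda=1/2$ we thus have $V^2\ge1+2(4-1)-\varepsilon=7-\varepsilon$. There $|V-p|\le\varepsilon$ by Eq. (S9), so $p\le-2$.

**Iteration.** The substitution $\psi(x,z,t)=b^{-1}\tilde\psi(x/b,z,t/b^3)$ preserves Eq. (S1) and the decomposition of Sec. A, with

$$(\sigma,\beta,\Omega,\mathcal E,\lambda,p)\to(\sigma/b,\;b^2\beta,\;b^3\Omega,\;b^4\mathcal E,\;\lambda/b,\;b^2p).$$

Set $A=1/\sigma_0$ and choose $b_1$ small. For $A\sigma\le b\le b_1$, the halving step applies whenever $\lambda=b$, $p\le-1/(2b^2)$ and the rescaled state is in the tube. Its conclusion restores these conditions at radius $b/2$. The tube condition is restored because Eq. (S4) bounds the rescaled $\|w\|_1$ by $C\sigma_0\ll\eta$.

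On a collapsing orbit of Eq. (2), $R^2\dot R\to-1$. If $b_1$ is small enough, Eq. (S7) shows that the conditions hold when $\lambda$ first reaches any value in $(b_1/2,b_1]$. By induction they hold at every $b\in[A\sigma,b_1]$. The bound of 2 on the rescaled lifetime is Eq. (S13).

Section B gives $\liminf T\ge T_*$. Equation (S13) gives $\limsup T\le T_*+2b^3$ for every small $b$. This proves (ii).

**Consequences.** For $\beta<3$ we have $U'>0$ everywhere, so every prepared state collapses. For $\beta>3$ the stationary BEC of Sec. A exists and is stable by (i). Setting $\beta=3$ in Eq. (1), with $\ell/l_z=(\omega_z/\omega)^{1/3}$, gives Eq. (3).

At $b=A\sigma$ the physical core radius is $A\sqrt s\,l_z$. Equation (S13) then gives $\tau_2\le2A^3s/\omega_z$, which is Eq. (9).

During a halving step at radius $b$, the Sobolev inequality gives $\int|\psi|^6\le Cb^{-4}$, and the step lasts at most $b^3$. Summing over the steps down to $A\sigma$ gives $\int dt\int|\psi|^6\le C/\sigma$. Multiplying by $K_3N^2/(\omega L^4l_z^2)$ gives the first-order loss bound $CK_3N^2/(\omega_zl_z^6)$.

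### D. Statistics of Collapse Times and Determination of $t_D$ and $\tau_1$

By Eq. (1), the quench lowers $\beta$ by $D\,g_i/g_T$, which tends to $D$ on every site. The $O(\sigma^2)$ difference is absorbed in the $o(1)$ terms above. With $y_0=R_0^2$, $p_0=0$ and $\beta=y_0^2+2/y_0-D$, energy conservation in Eq. (2) factorizes as

$$\dot y^2=\frac{4(y_0-y)}{y}\Big[(y-y_b)^2+\frac{\delta\,y}{y_0}\Big],\qquad y_b=\frac1{R_0},\qquad\delta=D-\Big(R_0^2-\frac1{R_0}\Big)^2.\tag{S15}$$

If $\delta<0$, that is $R_0>R_*$, the point $y_b<y_0$ is energetically forbidden and case (i) applies. If $\delta>0$, the orbit reaches $y=0$ and case (ii) applies. Substituting $y=y_0\sin^2\vartheta$ in $T_*=\int_0^{y_0}dy/|\dot y|$ gives Eq. (5).

The radicand in Eq. (5) decreases strictly with $R_0$. Thus $T_*$ increases strictly from its value at $R_0=1$, which is Eq. (7). The GPE collapse time converges for every $\beta_i>3$, except possibly $\beta_*=R_*^4+2/R_*^2$. Dominated convergence then gives Eq. (6).

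**The tail.** Let $\delta\to0^+$, and split the integral at $|y-y_b|=\epsilon$ with $\sqrt\delta\ll\epsilon\ll1$. Define $\alpha=[y_b/(y_0-y_b)]^{1/2}=(R_0^3-1)^{-1/2}$. The inner part is

$$\frac\alpha2\ln\frac{4\epsilon^2y_0}{\delta\,y_b}+o(1).$$

In the outer part we may set $\delta=0$. The integrand then has the antiderivative $\pm\big[\vartheta+\frac\alpha2\ln\big|\frac{\tan\vartheta-\alpha}{\tan\vartheta+\alpha}\big|\big]$, with the sign of $y-y_b$. This part contributes

$$\frac\pi2-2\arctan\alpha+\alpha\ln\frac{4y_b(1-y_b/y_0)}{\epsilon}+o(1).$$

Since $R_0=R_*+O(\delta)$, we have $\alpha=2\tau_1+O(\delta)$. The sum is

$$T_*=t_0+\tau_1\ln\frac{64R_*(1-R_*^{-3})^2}{\delta}+o(1),\qquad t_0=\frac\pi2-2\arctan2\tau_1 .$$

At the threshold, $|d\beta_i/d\delta|=2(R_*^3+1)/(2R_*^3+1)$. The probability that $t<T_*<\infty$ is therefore

$$S(t)-S(\infty)=128\,P(\beta_*)\,\frac{R_*(R_*^3+1)(1-R_*^{-3})^2}{2R_*^3+1}\;e^{-(t-t_0)/\tau_1}\,[1+o(1)],\tag{S16}$$

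which proves Eq. (8). The limit $\sigma\to0$ is taken before $t\to\infty$.

For $D\to0$, the relation $R_*^3-1=R_*\sqrt D$ gives $\tau_1\simeq D^{-1/4}/2$. Equation (7) is then dominated by $\vartheta$ near $\pi/2$, so

$$t_D\simeq\int_0^\infty\frac{du}{\sqrt{u^4+D}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi}\,D^{-1/4}.$$

This gives the ratio quoted in the main text.

**Deep quench.** For any aspect ratio, Eq. (S8) with $W=\rho^2$ and $\Omega=1$ reads $\ddot I+4I=4\mathcal E-4E_z$, where $I=\|\rho\psi\|^2$. For a cloud initially at rest,

$$I(t)=\mathcal E+[I(0)-\mathcal E]\cos2t-2\int_0^t\sin2(t-t')\,E_z(t')\,dt'.$$

The integral is nonnegative for $t\le\pi/2$. The oscillator ground state has $\mathcal E=I(0)(1-g/4\pi)$, so $I(t)\le I(0)[1-(g/2\pi)\sin^2t]$. For $g>2\pi$, positivity of $I$ requires $T\le\arcsin\sqrt{2\pi/g}$. The nominal parameters of Ref. [4] give $g=7.5$, and hence a collapse within about 12 ms.
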